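# A short proof of existence for quadratic-exponential BSDEs with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Karoui, Matoussi and Ngoupeyou obtained an existence theorem for BSDEs with jumps whose generator is continuous with quadratic-exponential growth and whose terminal value is unbounded. Their proof goes through a structure and stability theory for a class of semimartingales. We replace that theory by one elementary Dini-type lemma and prove the theorem from textbook stochastic calculus. The proof allows infinite jump activity and needs only a weak form of the $(\mathcal A_\gamma)$ condition.

## 1. The theorem

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\mathbb P)$ satisfy the usual conditions. It carries a $d$-dimensional Brownian motion $W$ and an integer-valued random measure $\mu$ on $[0,T]\times E$, where $E$ is a standard Borel space. The compensator of $\mu$ is $\nu_t(dx)\,dt=\xi_t(x)\lambda(dx)\,dt$, with $\lambda$ $\sigma$-finite and $\xi$ bounded and predictable. The compensated measure is $\tilde\mu$.

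Write $\|\cdot\|_t$ for the norm of $L^2(\nu_t)$, and $|\cdot|$ for the Hilbert norm on
$$H_t=\mathbb R\times\mathbb R^d\times L^2(\nu_t)$$
and on pairs $v=(z,u)$. Let $\mathbb S^2$ be the space of càdlàg adapted $Y$ with $\mathbb E\sup_t|Y_t|^2<\infty$. Let $\mathbb H^2$ be the space of predictable $V=(Z,U)$ with $\mathbb E\int_0^T|V_t|^2dt<\infty$. Put
$$M_t(V)=\int_0^tZ_s\,dW_s+\int_0^t\!\!\int_EU_s(x)\,\tilde\mu(ds,dx).$$
As in [EMN], we assume that every square-integrable martingale $L$ can be written as $L_0+M(V)$ with $V\in\mathbb H^2$.

A *generator* is a family of maps $f(\omega,t,\cdot):H_t\to\mathbb R$ such that $f(t,Y_t,V_t)$ is progressive whenever $Y$ is progressive and $V$ is predictable. Given an $\mathcal F_T$-measurable $\eta$, we consider
$$Y_t=\eta+\int_t^Tf(s,Y_s,V_s)\,ds-\int_t^TdM_s(V),\qquad 0\le t\le T.\tag{1}$$

Let $l,c\ge0$ be progressive and a.s. integrable on $[0,T]$, and let $C_t=\int_0^tc_s\,ds$. With $g(u)=e^u-1-u$, set
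$$q_t(v)=\tfrac12|z|^2+\int_Eg(u)\,d\nu_t,\qquad \Gamma_t(v)=\Big(|z|^2+\|e^{|u|}-1\|_t^2\Big)^{1/2}.$$
We often omit $t$. The first three hypotheses below are required for $dt\otimes d\mathbb P$-almost every $(t,\omega)$.

* **(H1)** $f(t,\cdot)$ is continuous on $H_t$.
* **(H2)** $\pm f(t,y,v)\le l_t+c_t|y|+q_t(\pm v)$, for both signs.
* **(H3)** If $u\le\bar u$, then $f(t,y,z,u)-f(t,y,z,\bar u)\le\int_E(\bar u-u)\,d\nu_t$. The right side may be infinite.
* **(H4)** $\zeta:=e^{C_T}|\eta|+\int_0^Te^{C_s}l_s\,ds$ has exponential moments of all orders.

**Theorem.** *Under (H1)–(H4), equation (1) has a solution $(Y,V)\in\mathbb S^2\times\mathbb H^2$ such that*
$$|Y_t|\le\ln\mathbb E\Big[\exp\Big(e^{C_T-C_t}|\eta|+\int_t^Te^{C_s-C_t}l_s\,ds\Big)\,\Big|\,\mathcal F_t\Big],\qquad t\le T,\tag{2}$$
$$\int_0^T\Gamma_t(V_t)^2\,dt\in L^p\quad\text{for every }p<\infty.\tag{3}$$

This contains the main theorem of [EMN], the existence theorem in their Section 5.

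*Hypotheses.* (H1), (H2) and (H4) are their continuity, growth and integrability assumptions, and $\|\cdot\|_t$ is their norm $|\cdot|_{t,\lambda}$. Like them we take their parameter $\delta$ equal to $1$; multiplying $(Y,V)$ by $\delta$ reduces the general case to this one. Their condition $(\mathcal A_\gamma)$ requires
$$f(t,y,z,u)-f(t,y,z,\bar u)\le\int_E\gamma\,(u-\bar u)\,d\nu_t\quad\text{with }\gamma>-1.$$
This implies (H3), whether or not $\gamma$ may depend on $(y,z,u,\bar u)$.

*Conclusion.* Since $|v|\le\Gamma(v)$, (3) gives $(Z,U)\in\mathbb H^{2p}\times\mathbb H^{2p}_\lambda$ for all $p$. It also makes $M(\pm Z,e^{\pm U}-1)$ square-integrable martingales. Together with (1), (H2) and (2), this says that $Y$ belongs to their class $\mathcal S_Q(|\eta|,\Lambda,C)$, where $\Lambda=\int l\,dt$.

## 2. Earlier work and what is new

In the Brownian case, existence is due to Kobylanski [K] for bounded data. Briand and Hu [BH] treated unbounded data by localizing her stability theorem. Barrieu and El Karoui [BEK] gave another proof in continuous filtrations. They characterize quadratic semimartingales by exponential submartingale inequalities and deduce a stability theorem. Jackson and Žitković [JZ] give a related submartingale approach in the Brownian setting.

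With jumps, the results of [B, M, FT] concern bounded data or generators of special form. Gu, Lin and Xu [GLX] obtain existence and uniqueness for unbounded data, but require convexity or concavity in $u$ and Lipschitz continuity in $y$.

For merely continuous generators and unbounded data, the proofs I know are [EMN] and Matoussi–Salhi [MS]. The latter treats infinite activity for generators of the form $f_1(y,z)+\int f_2(u(x))\,\nu(dx)$. It uses the machinery of [EMN] and adds a truncation of $\nu$.

**The contribution of this note is the proof.** The main difficulty is to turn monotone convergence of approximate solutions into uniform convergence. The earlier route shows that the limit is again a semimartingale of the same type. We observe that Dini's argument needs much less: only semicontinuity of the limit along monotone sequences of stopping times. One exponential submartingale gives this from the left and the other gives it from the right (Lemma 1).

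| Task | [EMN], [MS] | Here |
|---|---|---|
| Control the monotone limit | Characterization of quadratic-exponential semimartingales through the Meyer–Yoeurp multiplicative decomposition | Lemma 1 |
| Bound the approximate solutions | Explicit regularized extremal generators and their representation by robust control problems | Bounded approximating generators and Tanaka's formula |
| Convergence of martingale parts | Barlow–Protter stability theorem | Itô's formula for a square |
| Identify the drift | Localization and splitting of the domain | Cauchy–Schwarz |
| Infinite activity | A third approximation, in [MS] | No extra step |

No result on BSDEs is quoted, not even in the Lipschitz case. We also do not need $c$ to be bounded, or any integrability of $\gamma$.

Several ingredients are borrowed. Inf-convolution comes from [LSM]. Its two-index form and the exponential submartingales come from [BEK, EMN], and Dini's theorem is used for continuous processes in [BEK]. The stopping times in Lemma 1 follow a classical device from the theory of regular supermartingales, and Lemma 2 includes the proof of Garsia's inequality; see [DM] for both. Condition (H3) and the comparison computation are due to Geiss and Steinicke [GS]. They treat finite $\nu$ first and then approximate, and a different cut-off lets us omit that step.

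Besides Itô's formula and the standard martingale inequalities, we use two forms of the Meyer–Tanaka formula [P, Ch. IV, §7]:

* For a semimartingale $Y$, the process $|Y|-\int\operatorname{sgn}(Y_-)\,dY$ is increasing, where $\operatorname{sgn}0=-1$.
* Itô's formula holds for $(y^+)^2$, with second derivative $2\cdot\mathbf 1_{y>0}$.

## 3. A Dini lemma

Define
$$N_t=\mathbb E[e^\zeta\mid\mathcal F_t]\ge1,\qquad R=\sup_tN_t,\qquad a_t=l_t+c_te^{-C_t}\ln N_t,\qquad A_t=\int_0^ta_s\,ds.$$
By (H4) and Doob's inequality, $R$ has all moments. Also $0\le A_T\le\zeta+\ln R\le2\ln R$.

Let $\mathcal K$ be the set of càdlàg adapted processes $Y$ such that $|Y|\le\ln R$ and both $e^{Y+A}$ and $e^{-Y+A}$ are submartingales.

**Lemma 1.** *Every monotone sequence in $\mathcal K$ converges in $\mathbb S^2$ to an element of $\mathcal K$.*

*Proof.* Since $\mathcal K=-\mathcal K$, we may assume $Y^n\uparrow Y$ pointwise. The limit is optional, and $X^\pm:=e^{\pm Y+A}\le R^3$. Optional sampling and dominated convergence give $X^\pm_\sigma\le\mathbb E[X^\pm_\tau\mid\mathcal F_\sigma]$ for stopping times $\sigma\le\tau\le T$. We claim that
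$$Y_\sigma\ge\liminf_kY_{\sigma_k}\quad\text{a.s., for every monotone sequence of stopping times }\sigma_k\to\sigma.\tag{4}$$

If $\sigma_k\downarrow\sigma$, then $\bigcap_k\mathcal F_{\sigma_k}=\mathcal F_\sigma$, and Fatou's lemma gives
$$X^-_\sigma\le\mathbb E\big[\limsup_kX^-_{\sigma_k}\mid\mathcal F_\sigma\big]=\limsup_kX^-_{\sigma_k}.$$

If $\sigma_k\uparrow\sigma$, write $L_t:=\mathbb E[X^+_\sigma\mid\mathcal F_t]=L_0+M_t(V)$. The sequence $L_{\sigma_k}$ converges a.s. Its limit is $L_\sigma$, because $\mathbb E|L_\sigma-L_{\sigma_k}|^2=\mathbb E\int_{\sigma_k}^\sigma|V|^2dt\to0$. Hence
$$X^+_{\sigma_k}\le L_{\sigma_k}\longrightarrow X^+_\sigma.$$

As $A$ is continuous, (4) follows in both cases. The same argument applies to the càdlàg processes $Y^i$ and $-Y^i$, so $Y^i_{\sigma_k}\to Y^i_\sigma$. Thus (4) also holds for $Y-Y^i$.

Fix $\varepsilon>0$, and for $m\ge n$ put
$$\tau_{n,m}=\inf\{t\le T:Y^m_t-Y^n_t>\varepsilon\}\wedge T.$$
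By monotonicity, $\tau_{n,m}$ decreases to a stopping time $\tau_n$ as $m\to\infty$, and $\tau_n$ increases to a stopping time $\tau$.

Let $G$ be the event that $\sup_t(Y_t-Y^n_t)>\varepsilon$ for all $n$. On $G$, for each $n$ and all large $m$, the set defining $\tau_{n,m}$ is nonempty. Right continuity of $Y^m-Y^n$ then gives
$$(Y-Y^i)_{\tau_{n,m}}\ge(Y^m-Y^n)_{\tau_{n,m}}\ge\varepsilon\qquad(i\le n).$$
Apply (4) to $Y-Y^i$, first as $m\to\infty$ and then as $n\to\infty$. We get $Y_\tau-Y^i_\tau\ge\varepsilon$ a.s. on $G$, for every $i$. But $Y^i_\tau\to Y_\tau$, so $\mathbb P(G)=0$.

Therefore $Y^n\to Y$ uniformly a.s., and $Y$ is càdlàg. So $Y\in\mathcal K$, and convergence in $\mathbb S^2$ follows by domination. ∎

## 4. A priori estimates

We use three elementary relations:
$$b\,q(v)\le q(bv)\quad(b\ge1),\tag{5}$$
$$q(2v)=2q(v)+|z|^2+\|e^u-1\|^2,\tag{6}$$
$$q(\pm v)\le|v|\,\Gamma(v)\le\Gamma(v)^2.\tag{7}$$
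The first follows from convexity and $q(0)=0$. The second follows from $g(2u)=2g(u)+(e^u-1)^2$. The third follows from $g(\pm u)\le|u|(e^{|u|}-1)$ and Cauchy–Schwarz.

We also record Itô's formula for the exponential. Suppose that $\int_0^T|V|^2dt<\infty$ a.s. and $\mathbb E\exp(\sup_t|\Delta M_t(V)|)<\infty$. The finite increasing process $\sum_{s\le t}g(\Delta M_s(V))$ has jumps dominated by an integrable variable, so it is locally integrable. Its compensator $\iint g(U)\,d\nu_s\,ds$ is therefore finite, and so is $\int_0^Tq(V)\,dt$. Itô's formula now gives
$$dS=dM(V)-F\,dt\quad\Longrightarrow\quad e^S-\int e^S\big(q(V)-F\big)\,dt\ \text{ is a local martingale.}\tag{8}$$

**Lemma 2.** *Let $dY=dM(V)-F\,dt$ with $V\in\mathbb H^2$, $Y_T=\eta$ and $\pm F\le l+c|Y|+q(\pm V)$. Suppose that $\sup_te^{C_t}|Y_t|$ has exponential moments of all orders. Then:*

1. *$Y$ satisfies (2), and $e^C|Y|\le\ln N$. In particular $l+c|Y|\le a$.*
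2. *$Y\in\mathcal K$.*
3. *$\big\|\int_0^T\Gamma(V)^2dt\big\|_{L^p}\le\kappa_p$ for all $p\ge1$, where $\kappa_p$ depends only on $p$ and the moments of $R$.*

*Proof.* The moment assumption justifies each use of (8) below.

1\. Fix $t$. For $s\ge t$ put
$$b_s=e^{C_s-C_t},\qquad\alpha_s=b_s\operatorname{sgn}(Y_{s-}),\qquad K_s=b_s|Y_s|+\int_t^sb_rl_r\,dr.$$
Tanaka's formula, the bound on $F$ and (5) give
$$dK\ge\alpha\,dY+b\,(l+c|Y|)\,ds\ge dM(\alpha V)-q(\alpha V)\,ds=:dS,\qquad S_t=0.$$
By (8), $e^S$ is a local martingale on $[t,T]$. It is dominated by the integrable variable $\sup_se^{K_s}$, so it is a martingale. Hence
$$\mathbb E[e^{K_T}\mid\mathcal F_t]\ge e^{K_t}\,\mathbb E[e^{S_T}\mid\mathcal F_t]=e^{|Y_t|},$$
which is (2). Raising this to the power $e^{C_t}\ge1$ and using Jensen's inequality gives $e^{C_t}|Y_t|\le\ln N_t$. By right continuity this holds a.s. for all $t$ at once.

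2\. We now have $|Y|\le\ln R$ and $\pm F\le a+q(\pm V)$. For $k=1,2$, formula (8) shows that $X=e^{k(\pm Y+A)}$ has drift rate
$$X\big(q(\pm kV)\mp kF+ka\big)\ge X\big(q(\pm kV)-kq(\pm V)\big).\tag{9}$$
For $k=1$ the right side vanishes and $X\le R^3$. So $X$ is a submartingale.

3\. Take $k=2$, so that $R^{-2}\le X\le R^6$. Write $X=X_0+B+L$, where $B$ is the integral of the drift rate and $L$ is a local martingale. By (9) and (6),
$$dB\ge R^{-2}\big(|Z|^2+\|e^{\pm U}-1\|^2\big)\,dt.\tag{10}$$
For $p\ge2$, integration by parts gives $B^{p-1}X\ge B^p/p+\int B^{p-1}dL$. Stop at times $\tau$ that bound $B$ and make the last integral a martingale. Then
$$\mathbb EB_\tau^p\le p\,\mathbb E[B_\tau^{p-1}R^6].$$
Hölder's inequality and monotone convergence yield $\|B_T\|_{L^p}\le p\|R^6\|_{L^p}$.

Finally, $(e^{|u|}-1)^2\le(e^u-1)^2+(e^{-u}-1)^2$. Adding (10) over the two signs proves the claim with $\kappa_p=4p\|R^2\|_{L^{2p}}\|R^6\|_{L^{2p}}$. ∎

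## 5. Bounded Lipschitz generators

**Lemma 3.** *Let $h,h'$ be bounded generators that are $L$-Lipschitz on $H_t$. With either generator, (1) has a unique solution in $\mathbb S^2\times\mathbb H^2$. If $h\le h'$ and $h$ satisfies (H3), the solutions satisfy $Y\le Y'$.*

*Proof.* Existence and uniqueness follow from the usual contraction argument. Given square-integrable processes $(y,v)$, martingale representation gives a unique $(Y,V)\in\mathbb S^2\times\mathbb H^2$ with $dY=dM(V)-h(y,v)\,dt$ and $Y_T=\eta$. For the differences corresponding to two inputs, Itô's formula gives
$$\mathbb E\int_0^Te^{\beta t}\big(\beta|\delta Y|^2+|\delta V|^2\big)dt\le\mathbb E\int_0^Te^{\beta t}\big(2L^2|\delta Y|^2+\tfrac12|(\delta y,\delta v)|^2\big)dt.$$
With $\beta=2L^2+1$ the map is a contraction.

For the comparison, let $(y,z,u)=(Y-Y',Z-Z',U-U')$. On $\{y\le0\}$ the drift rate of $(y^+)^2$ is nonnegative. On $\{y>0\}$ put $w=u\vee(-y)$. The jump term in Itô's formula is then
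$$((y+u)^+)^2-y^2-2yu=w^2+2y(w-u)\in[0,u^2],$$
so the drift rate is
$$|z|^2+\|w\|^2+2y\Big[\int_E(w-u)\,d\nu_t-h(Y,Z,U)+h'(Y',Z',U')\Big].$$
By (H3) and $h\le h'$, the bracket is at least
$$h(Y',Z',U')-h(Y,Z,U'+w)\ge-L\,|(y,z,w)|.$$
Since $2Ly\,|(y,z,w)|\le L^2y^2+|(y,z,w)|^2$, the drift rate is at least $-(L^2+1)y^2$.

The local martingale part of $(y^+)^2$ is a martingale, because $(y,(z,u))\in\mathbb S^2\times\mathbb H^2$. Thus
$$\mathbb E(y_t^+)^2\le(L^2+1)\int_t^T\mathbb E(y_s^+)^2ds,$$
and Gronwall's lemma gives $y\le0$. ∎

For $\varphi=f^+$ or $f^-$, $n\ge1$ and $\theta\in H_t$, define
$$I_n\varphi(\theta)=\big(ne^{-C_t}\big)\wedge\inf_{\theta'\in H_t}\{\varphi(\theta+\theta')+n|\theta'|\},\qquad f^{n,m}=I_nf^+-I_mf^-.$$
A countable dense subset of $\mathbb R^{1+d}\times L^2(\lambda)$ is dense in every $H_t$. By (H1) we may restrict $\theta+\theta'$ to such a set, so the $f^{n,m}$ are generators.

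**Lemma 4.**

1. *$f^{n,m}$ is Lipschitz, increasing in $n$ and decreasing in $m$, and $|f^{n,m}|\le(n+m)e^{-C_t}$.*
2. *If $\theta_k\to\theta$ and $n_k,m_k\to\infty$, then $f^{n_k,m_k}(\theta_k)\to f(\theta)$.*
3. *$f^{n,m}$ satisfies (H2) and (H3).*

*Proof.* Part 1 is immediate, as is $0\le I_n\varphi\le\varphi$. In the infimum defining $I_n\varphi(\theta_k)$, only points with $|\theta'|\le\varphi(\theta_k)/n$ matter. So part 2 follows from continuity at $\theta$. Condition (H2) follows from $-f^-\le f^{n,m}\le f^+$.

For (H3), let $\theta=(y,z,u)$ and $\bar\theta=(y,z,\bar u)$ with $u\le\bar u$, and put $D=\int(\bar u-u)\,d\nu_t$. Write
$$f^{n,m}(\theta)-f^{n,m}(\bar\theta)=\big[I_nf^+(\theta)-I_nf^+(\bar\theta)\big]+\big[I_mf^-(\bar\theta)-I_mf^-(\theta)\big].$$
By (H3), $f(\theta+\theta')\le f(\bar\theta+\theta')+D$ for all $\theta'$, so each bracket is at most $D$. This suffices unless both brackets are positive. In that case $f(\theta)>0>f(\bar\theta)$, and their sum is at most
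$$f^+(\theta)+f^-(\bar\theta)=f(\theta)-f(\bar\theta)\le D.\qquad∎$$

## 6. Proof of the theorem

Let $(Y^{n,m},V^{n,m})$ solve (1) with generator $f^{n,m}$. Taking conditional expectations in (1) and using Lemma 4(1) gives
$$e^{C_t}|Y^{n,m}_t|\le\mathbb E[\zeta\mid\mathcal F_t]+(n+m)T\le\ln R+(n+m)T.$$
So Lemma 2 applies to these solutions. In particular $Y^{n,m}\in\mathcal K$.

**Convergence of $Y$.** By Lemma 3, $Y^{n,m}$ increases in $n$ and decreases in $m$. Applying Lemma 1 twice shows that $Y=\lim_m\lim_nY^{n,m}$ exists, with both limits in $\mathbb S^2$. Choose $n_k\ge k$ such that $Y^k:=Y^{n_k,k}\to Y$ in $\mathbb S^2$. Write $V^k=V^{n_k,k}$ and $F^k=f^{n_k,k}(Y^k,V^k)$. By Lemma 2(1) and (7),
$$|F^k|\le a+|V^k|\,\Gamma(V^k)\le a+\Gamma(V^k)^2.\tag{11}$$

**Convergence of $V$.** Itô's formula for $(Y^k-Y^i)^2$, together with (11) and Lemma 2(3), gives
$$\mathbb E\int_0^T|V^k-V^i|^2dt\le2\,\mathbb E\int_0^T|Y^k-Y^i|\,|F^k-F^i|\,dt\le4\big(\|A_T\|_{L^2}+\kappa_2\big)\|Y^k-Y^i\|_{\mathbb S^2}.$$
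Hence $V^k$ converges in $\mathbb H^2$ to some $V$.

**Convergence of the drift.** Along a subsequence, $(Y^k_t,V^k_t)\to(Y_t,V_t)$ in $H_t$ almost everywhere for $dt\otimes d\mathbb P$. By Lemma 4(2), $F^k\to f(Y,V)$ almost everywhere. For a measurable set $G\subset[0,T]\times\Omega$, (11) and Cauchy–Schwarz give
$$\int_G|F^k|\,dt\,d\mathbb P\le\int_Ga\,dt\,d\mathbb P+\Big(\kappa_1\int_G|V^k|^2\,dt\,d\mathbb P\Big)^{1/2}.$$
Since $|V^k|^2$ converges in $L^1(dt\otimes d\mathbb P)$, the sequence $(F^k)$ is uniformly integrable. Therefore $F^k\to f(Y,V)$ in $L^1(dt\otimes d\mathbb P)$.

Every term of the equation for $(Y^k,V^k)$ now converges, so $(Y,V)$ solves (1). The bound $e^C|Y|\le\ln N$ passes to the limit. Lemma 2 therefore applies to $(Y,V)$ and gives (2) and (3). ∎

## 7. Complement: generators that are not finite on all of $L^2$

This section is not needed for the theorem. The model generator $q$ can be infinite on $L^2(\nu_t)$, so it is useful to weaken (H1). Let
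$$O_t=\{u:\sinh u\in L^2(\nu_t)\},\quad\text{with metric }\|\sinh u-\sinh u'\|_t.$$
This metric dominates $\|u-u'\|_t$, so continuity for it is a weaker requirement than (H1). Since $0\le g(u)\le\sinh^2u$, the generator $q$ is finite and continuous for $u\in O_t$. It also satisfies (H2) and (H3).

**Corollary.** *The theorem remains true if $f$ is defined only for $u\in O_t$ and satisfies (H1)–(H3) there, with continuity understood for this metric.*

*Proof.* Let $\Psi$ be the jump integrand in the representation of $N$. Put
$$J=\ln\big(N_-(N_-+|\Psi|)\big)\ge0,\qquad\pi u=(-J)\vee(u\wedge J).$$
Considering $|u|\le1$ and $|u|>1$ separately gives
$$|\sinh\pi u|\le2N_-^2\,(|u|+|\Psi|).$$
By dominated convergence along subsequences, $\pi$ maps $L^2(\nu_t)$ continuously into $O_t$. Moreover, $\pi u$ lies between $0$ and $u$, and $0\le\pi\bar u-\pi u\le\bar u-u$ when $u\le\bar u$. Hence $f(t,y,z,\pi u)$ satisfies (H1)–(H3).

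The theorem gives a solution $(Y,Z,U)$ for this generator, with $e^{|Y|}\le N$. Then $e^{|\Delta Y|}\le N_-N$, so $|U|\le J$ at every atom of $\mu$. Taking compensators gives
$$\mathbb E\int_0^T\nu_t(|U_t|>J_t)\,dt=0.$$
Thus $\pi U=U$ almost everywhere, and $(Y,Z,U)$ solves (1) with generator $f$. ∎
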